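\documentclass[manuscript,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{amsmath,amsthm}
\usepackage{stmaryrd}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SR}{\mathbb{S}}
\newcommand{\Trio}{\mathrm{Trio}}
\newcommand{\Why}{\mathrm{Why}}
\newcommand{\Sorp}{\mathrm{Sorp}}
\newcommand{\PosBool}{\mathrm{PosBool}}
\newcommand{\Which}{\mathrm{Which}}
\newcommand{\XX}{X,\overline{X}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\dmd}{\mathrm{dmd}}
\newcommand{\ptr}{\mathrm{pt}}
\newcommand{\mdpt}{\mathrm{mdpt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\PiP}{\ensuremath{\Pi^p_2}}
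\newcommand{\coNPPP}{\ensuremath{\mathrm{coNP}^{\mathrm{PP}}}}
\newcommand{\CeqP}{\ensuremath{\mathrm{C}_{=}\mathrm{P}}}

\title{Small Counterexamples for Conjunctive Queries with Negative Information over Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badia, Noguera, Petreni, Portone and Tannen (2026) classified the complexity of containment and equivalence for (unions of) conjunctive queries with disequations, negated atoms, or both, over distributive lattices and provenance semirings. Their proof takes the semirings and the query classes one at a time and comprises over a hundred theorems. We give a short proof of the whole classification.

Its core is one small-counterexample argument that works for all the provenance semirings at once: give every summand of every annotation its own token, pick a monomial that witnesses the failure of containment, and erase all other tokens. The lower bounds come from four short reductions, each of which serves all the semirings for which it is needed. The proof also sharpens the bounds for equivalence over the semirings that count derivations. For unions with negated atoms that problem is GI-complete, and with disequations it lies in \CeqP.
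\end{abstract}

\keywords{query containment, conjunctive queries, semiring semantics, negation, provenance}
\maketitle

\tableofcontents

\section{Introduction}

\noindent{\bf Motivation~~} Deciding whether one query is contained in, or equivalent to, another is a basic task of query optimization. Under set semantics, containment of conjunctive queries (CQs) amounts to the existence of a homomorphism and is NP-complete~\cite{CM}. Their unions (UCQs) behave in the same way~\cite{SY}. Under bag semantics, equivalence of CQs is isomorphism~\cite{CV}, while containment is undecidable for UCQs~\cite{IR} and, by a recent preprint~\cite{KLM}, already for CQs.

\noindent{\bf Negative Information~~} The body of a query may be allowed to contain disequations $x\neq y$, negated relational atoms, or both. Following~\cite{BNPPT}, we call the resulting classes (U)CQ$^\neq$, (U)CQN and (U)CQ$^\neq$N. Under set semantics, containment with disequations is \PiP-complete~\cite{Klug,vdM}. With negated atoms it is \PiP-complete for bounded arity~\cite{Chein} and coNEXP-complete in general~\cite{Geck}.

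\noindent{\bf Semiring Semantics~~} Annotating tuples with elements of a commutative semiring covers sets, bags and several forms of provenance~\cite{GKT}. Containment of positive queries in this model was studied by Green~\cite{Green} and by Kostylev, Reutter and Salamon~\cite{KRS}. Gr\"adel and Tannen~\cite{GT} handle negation by \emph{interpretations}, which give values to negated atoms as well as to atoms. In that framework Badia, Noguera, Petreni, Portone and Tannen~\cite{BNPPT} obtained the classification in Table~\ref{tab:main}. For nearly every pair of a semiring and a query class, they build canonical databases and prove a separate characterization by homomorphisms.

\noindent{\bf Contributions~~} We give a new proof of their classification. The notation is explained in Section~\ref{sec:prelim}.

\begin{Thm}\label{thm:main}
All entries of Table~\ref{tab:main} hold. The rows for the class $\ptr$ also hold for the class $\mdpt$. For the class $\dmd$ it is assumed that no disjunct of the left query (for equivalence, of either query) contains an atom together with its negation.
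\end{Thm}

\begin{table}[ht!]
\centering\scriptsize
\caption{Complexity of containment and equivalence. The suffix ``-c'' means complete, and $k$ is a fixed bound on arities. At the starred entries \cite{BNPPT} gives the weaker bound \coNPPP. Dashes mark bag containment, which is not part of the theorem.}
\label{tab:main}
\begin{tabular}{|l|cc|cc|}
\hline
 & \multicolumn{2}{c|}{\textbf{Single queries}} & \multicolumn{2}{c|}{\textbf{Unions}}\\
\textbf{Semirings} & Containment & Equivalence & Containment & Equivalence\\
\hline
\multicolumn{5}{|l|}{\textbf{(a) Disequations} (arbitrary annotations)}\\
\hline
Lattices, $\Which(X)$, $\Sorp(X)$, $\Why(X)$, $\BB[X]$ & \PiP-c & \PiP-c & \PiP-c & \PiP-c\\
$\NN[X]$, $\Trio(X)$ & in \coNPPP & in \CeqP$^*$ & in \coNPPP & in \CeqP$^*$\\
$\NN$ & -- & in \CeqP$^*$ & -- & in \CeqP$^*$\\
\hline
\multicolumn{5}{|l|}{\textbf{(b) Negated atoms}}\\
\hline
Lattices with $>2$ elements (md), $\PosBool(\XX)$ (pt) & NP-c & NP-c & NP-c & NP-c\\
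$\Sorp(\XX)$, $\Why(\XX)$, $\BB[\XX]$ (pt) & NP-c & GI-c & NP-c & NP-c\\
$\NN[\XX]$, $\Trio(\XX)$ (pt) & NP-c & GI-c & in \coNPPP & GI-c$^*$\\
$\NN$ (md) & -- & GI-c & -- & GI-c$^*$\\
$\Which(X)$, $\BB$ (md), lattices (dmd) & \multicolumn{4}{c|}{all \PiP-c for each $k\geq2$; all coNEXP-c for unbounded arity}\\
\hline
\multicolumn{5}{|l|}{\textbf{(c) Disequations and negated atoms}}\\
\hline
Lattices with $>2$ elements (md), $\PosBool(\XX)$ (pt) & \PiP-c & \PiP-c & \PiP-c & \PiP-c\\
$\Sorp(\XX)$, $\Why(\XX)$, $\BB[\XX]$ (pt) & \PiP-c & \PiP-c & \PiP-c & \PiP-c\\
$\NN[\XX]$, $\Trio(\XX)$ (pt) & in \coNPPP & in \CeqP$^*$ & in \coNPPP & in \CeqP$^*$\\
$\NN$ (md) & -- & in \CeqP$^*$ & -- & in \CeqP$^*$\\
$\Which(X)$, $\BB$ (md) & \multicolumn{4}{c|}{all \PiP-c for each $k\geq1$; all coNEXP-c for unbounded arity}\\
\hline
\end{tabular}
\end{table}

The proof is shorter for three reasons.
\begin{enumerate}
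\item We split annotations into monomials \emph{before} replacing them by fresh tokens. The way back is then a semiring homomorphism in all thirteen provenance semirings, including $\Why(X)$ and $\Trio(X)$, where one token per tuple is not enough. A single theorem (Theorem~\ref{thm:test}) thus gives small counterexamples for all of them and for all six query classes. In particular $\Trio(X)$, which in~\cite{Green,BNPPT} needs a theory of $k$-abstract tags, needs no argument of its own.
\item We decide containment by evaluating the queries on these counterexamples. Completions, identifications and indexed homomorphisms are not needed.
\item Each reduction is built so that its yes-instances work in the most discriminating semiring concerned and its no-instances fail on an ordinary structure. It then serves all the semirings at once.
\end{enumerate}

Several ingredients are borrowed. Erasing the tokens that are absent from an offending monomial is Green's argument for $\NN[X]$~\cite[Thm.~7.16]{Green}, and several tokens per tuple occur in~\cite{Green,KRS}. The conditions in Section~\ref{sec:criteria} are the homomorphism types of~\cite{Green,KRS,BNPPT}. Lemma~\ref{lem:hom} is the argument of Chandra and Merlin~\cite{CM}, in the form given to it in~\cite{Green}. Lemma~\ref{lem:iso} extends the isomorphism criteria of~\cite{CV,Green} by an extremal argument in the style of Lov\'asz~\cite{Lovasz}. From~\cite{BNPPT} we take the treatment of lattices and of $\NN$ in Proposition~\ref{pro:crit} and Lemma~\ref{lem:dmd}, the use of choosability (Lemma~\ref{lem:choose}), the filler atoms (Lemma~\ref{lem:col}), and the idea of a conjunct that absorbs all tokens (Lemma~\ref{lem:which}). All of these are proved below. We assume only the standard facts in Section~\ref{sec:known}.

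\section{Preliminaries}\label{sec:prelim}

This section fixes the semirings, the queries and the decision problems. The definitions agree with those of~\cite{BNPPT}.

\subsection{Semirings}

Our semirings are commutative, satisfy $0\neq1$, and are partially ordered by letting $a\leq b$ if $a+c=b$ for some $c$. Sums, products and homomorphisms are monotone. A semiring is \emph{idempotent} if $a+a=a$ for all $a$. In that case $\sum_i a_i\leq b$ iff every $a_i\leq b$, and $\{0,1\}$ is a copy of the Boolean semiring $\BB$. A \emph{lattice} is a fixed bounded distributive lattice, with join as sum and meet as product.

Let $X$ be a countably infinite set of \emph{tokens}. A \emph{monomial} is a product of tokens, possibly the empty product $1$. There are seven \emph{provenance semirings}. Six of them are obtained from the polynomial semiring $\NN[X]$ by imposing the following relations for all tokens $x$:
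\[
\begin{array}{l|ccc}
 & \text{no relation} & 1+1=1 & 1+1=1,\ 1+x=1\\ \hline
\text{no relation} & \NN[X] & \BB[X] & \Sorp(X)\\
x^2=x & \Trio(X) & \Why(X) & \PosBool(X)
\end{array}
\]
In other words, one drops exponents, coefficients, or monomials that are proper multiples of other summands. The seventh, $\Which(X)$, consists of a zero $\bot$ and the finite subsets of $X$. The sum and the product of two sets are both their union, so $1=\emptyset$, and we identify $x$ with $\{x\}$.

Each of the first six has a \emph{dual} version, written $\NN[\XX]$, $\Trio(\XX)$, and so on. It has a complementary token $\overline x\in\overline X$ for each $x\in X$, and discards all monomials containing both $x$ and $\overline x$. We call $\NN[X]$, $\Trio(X)$ and their duals \emph{counting} semirings. The other nine are idempotent, and $\PosBool(X)$ and $\PosBool(\XX)$ are lattices.

We need three properties of these thirteen semirings. Let $Y$ be a finite set of tokens without complementary pairs.
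\begin{itemize}
\item[(S1)] Every element is a finite sum of monomials, with repetitions allowed.
\item[(S2)] Every map from $Y$ to monomials extends to an endomorphism. Except in $\Which(X)$, the extension can send all other tokens to $0$.
\item[(S3)] In a counting semiring, sums of monomials over $Y$ are ordered coefficientwise. In an idempotent one, for monomials $\mu\neq1$ and $\nu_1,\dots,\nu_s$ over $Y$, we have $\mu\leq\nu_1+\dots+\nu_s$ iff
\begin{itemize}
\item some $\nu_j$ equals $\mu$, in $\BB[X]$, $\Why(X)$ and their duals;
\item some $\nu_j$ divides $\mu$, in $\Sorp(X)$, $\PosBool(X)$ and their duals;
\item every token of $\mu$ occurs in some $\nu_j$, in $\Which(X)$.
\end{itemize}
\end{itemize}
Here monomials are compared as sets of tokens when $x^2=x$, and as bags otherwise. Properties (S1) and (S3) are read off from the descriptions above. For (S2), the relations $x^2=x$ and $1+x=1$, where imposed, also hold for monomials and for $0$. The relation $x\overline x=0$ is respected because one of its two tokens lies outside $Y$. In $\Which(X)$, replace each token of $Y$ by its image and keep the others.

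\subsection{Queries and their semiring semantics}

A CQ$^\neq$N consists of a tuple of variables (its \emph{head}), a nonempty finite bag of \emph{literals} (relational atoms and negated relational atoms), and a finite set of disequations between variables. It must be \emph{safe}: every variable occurs in an unnegated atom. Equations can be removed by substitution, so we omit them and let heads repeat variables. A UCQ$^\neq$N is a finite list of CQ$^\neq$Ns, its \emph{disjuncts}, with heads of equal length. The other classes forbid unions, disequations or negated atoms. A query is \emph{closed} if its head is empty. Relation symbols have positive arity, and the schema is part of the input.

Fix an infinite set of \emph{elements}. An \emph{assignment} for a query $Q$ is a disjunct of $Q$ together with a map $v$ from its variables to elements that satisfies its disequations. The image of the head is the \emph{answer} of $v$. The image of the bag of literals is a bag of ground literals, denoted by $[v]$.

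An \emph{interpretation} $\pi$ on a finite set $A$ of elements maps the ground literals over $A$ to a semiring $\SR$. We put
\[
\pi[v]=\prod_{\ell\in[v]}\pi(\ell),\qquad \pi\val{Q}(\vec t\,)=\sum_v\pi[v],
\]
where the sum ranges over the assignments for $Q$ with values in $A$ and answer $\vec t$. Evaluation commutes with semiring homomorphisms. For closed queries with disjoint variables, the value of a conjunction is the product of the values.

\subsection{Containment and equivalence}

We consider five classes of interpretations. The class $\all$ is unrestricted. An interpretation is \emph{model-defining} ($\md$) if, for each ground atom $\alpha$, exactly one of $\pi(\alpha)$ and $\pi(\neg\alpha)$ is $0$. It is \emph{dually model-defining} ($\dmd$) if exactly one of them is $1$. Over a dual semiring it is \emph{provenance-tracking} ($\ptr$) if it maps atoms to $X\cup\{0,1\}$ and negated atoms to $\overline X\cup\{0,1\}$. Finally, $\mdpt=\md\cap\ptr$. We identify an ordinary finite \emph{structure} with the interpretation that gives $1$ to its true literals and $0$ to its false ones. Structures belong to all five classes.

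\begin{Def}
Given a semiring $\SR$ and a class $\theta$, we write $P\sqsubseteq Q$ if $\pi\val{P}(\vec t\,)\leq\pi\val{Q}(\vec t\,)$ for all $\pi\in\theta$ and all $\vec t$. We write $P\equiv Q$ if $P\sqsubseteq Q$ and $Q\sqsubseteq P$.
\end{Def}

By safety, an element that occurs in no atom of nonzero value occurs in no assignment of nonzero value. Such elements can be added to $A$ or removed from it freely. It therefore makes no difference that~\cite{BNPPT} takes $A$ to be the active domain of an instance. For queries without negated atoms, both $\all$ and $\md$ give the usual containment over annotated instances.

A disjunct, or a list of literals, is \emph{consistent} if it does not contain an atom together with its negation. An assignment $v$ is consistent if $[v]$ is. Under a model-defining interpretation, inconsistent assignments and disjuncts have value $0$.

\subsection{Results from the literature}\label{sec:known}

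\begin{itemize}
\item[(K1)] Graph $3$-colourability is NP-complete~\cite{GJ}.
\item[(K2)] A graph is \emph{$3$-choosable} if, however a list of three distinct colours is given to each vertex, it has a proper colouring from these lists. Deciding this is \PiP-complete~\cite{ERT,Gutner}.
\item[(K3)] Containment of CQNs under set semantics, that is, over $\BB$ and $\md$, is \PiP-hard for arity at most two~\cite[Thm.~12.3]{Chein} and coNEXP-hard in general~\cite{Geck}.
\item[(K4)] Isomorphism of vertex-coloured graphs reduces in polynomial time to graph isomorphism (GI)~\cite{KST}.
\item[(K5)] The class GapP of differences of \#P functions is closed under products and under sums over all strings of a given polynomial length. For $f\in\mathrm{GapP}$, the condition $f>0$ is in PP and the condition $f=0$ is in $\CeqP\subseteq\mathrm{PP}$~\cite{FFK}.
\end{itemize}
Since GI is in NP and $\CeqP\subseteq\mathrm{PP}$, the starred entries of Table~\ref{tab:main} imply those of~\cite{BNPPT}.

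\section{Small counterexamples}\label{sec:small}

In this section $P$ and $Q$ are arbitrary UCQ$^\neq$Ns. Their disjuncts have at most $n$ variables and at most $d$ occurrences of literals.

\subsection{Canonical interpretations}

Let $\SR$ be a provenance semiring and $\theta=\all$, or let $\SR$ be a dual semiring and $\theta\in\{\ptr,\mdpt\}$. A finite list $\Lambda=(\ell_1,\dots,\ell_r)$ of ground literals is always \emph{admissible} if $\theta=\all$. For $\theta=\ptr$ it must have no repetitions, and for $\theta=\mdpt$ it must also be consistent.

Give the entries of $\Lambda$ distinct tokens $x_1,\dots,x_r$. In a dual semiring, take them from $X$ for atoms and from $\overline X$ for negated atoms, with no two complementary. The \emph{canonical interpretation} of $\Lambda$ is
\[
\pi_\Lambda(\ell)=\sum_{i\,:\,\ell_i=\ell}x_i .
\]
Its domain may be any finite set containing the elements under consideration.

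Multiplying out, $\pi_\Lambda\val{Q}(\vec t\,)$ is a sum of \emph{terms}. A term is specified by an assignment $v$ with answer $\vec t$ and, for each occurrence of a literal in $[v]$, an entry of $\Lambda$ equal to that literal. Its monomial is the product of the tokens of the chosen entries.

\begin{Def}
A \emph{test} for $P$ is a triple $(\Lambda,\vec t,\mu)$, where $\Lambda$ is admissible and $\mu$ is the monomial of a term of $\pi_\Lambda\val{P}(\vec t\,)$ that uses every entry of $\Lambda$. If $\SR$ is idempotent, $Q$ \emph{passes} the test when $\mu\leq\pi_\Lambda\val{Q}(\vec t\,)$. If $\SR$ is counting, $Q$ passes when the coefficient of $\mu$ in $\pi_\Lambda\val{P}(\vec t\,)$ is at most its coefficient in $\pi_\Lambda\val{Q}(\vec t\,)$.
\end{Def}

The list in a test has at most $d$ entries and mentions at most $n$ elements, which we may rename $1,\dots,n$. So tests have polynomial size.

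\begin{Thm}\label{thm:test}
The following are equivalent:
\begin{itemize}
\item[1.] $P\sqsubseteq Q$.
\item[2.] $\pi_\Lambda\val{P}(\vec t\,)\leq\pi_\Lambda\val{Q}(\vec t\,)$ for every admissible $\Lambda$ and every $\vec t$.
\item[3.] $Q$ passes every test for $P$.
\end{itemize}
\end{Thm}

\begin{proof}
$(1)\implies(2)$: We have $\pi_\Lambda\in\theta$, except possibly when $\theta=\mdpt$. In that case, give an unused token of $X$ to each atom $\alpha$ such that neither $\alpha$ nor $\neg\alpha$ is in $\Lambda$. The resulting interpretation is in $\mdpt$, so it satisfies the inequality. By (S2), an endomorphism maps it back to $\pi_\Lambda$.

$(2)\implies(3)$ is immediate.

$(3)\implies(1)$: Suppose that $\pi\val{P}(\vec t\,)\not\leq\pi\val{Q}(\vec t\,)$ with $\pi\in\theta$. Write each $\pi(\ell)$ as a sum of monomials, and list $\ell$ once for each summand. If $\pi$ is provenance-tracking, there is one summand when $\pi(\ell)\neq0$ and none otherwise. So the resulting list $\Lambda$ is admissible. By (S2), some endomorphism $e$ sends the token of each entry to the corresponding summand. Then $e\circ\pi_\Lambda=\pi$, and since $e$ is monotone,
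\[
\pi_\Lambda\val{P}(\vec t\,)\not\leq\pi_\Lambda\val{Q}(\vec t\,).
\]
Some term on the left witnesses this. If $\SR$ is idempotent, its monomial $\mu$ is not below the right side. If $\SR$ is counting, $\mu$ has a larger coefficient on the left than on the right.

Delete from $\Lambda$ the entries whose tokens do not occur in $\mu$, obtaining $\Lambda'$. On each side this removes exactly the terms that contain a deleted token. So the right side can only decrease, and on both sides every term with monomial $\mu$ survives. Hence $(\Lambda',\vec t,\mu)$ is a test for $P$ that $Q$ fails.
\end{proof}

\begin{Exm}
Over $\Trio(X)$, the query $R(y)\wedge R(y)$ is not contained in $R(y)$, as the annotation $\pi(R(a))=2$ shows. Replacing $2$ by a single token loses this, because $x^2=x$. The proof instead writes $2=1+1$ and lists $R(a)$ twice. The two values become $x_1+x_2+2x_1x_2$ and $x_1+x_2$, and the failed test has $\mu=x_1x_2$.
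\end{Exm}

\subsection{Criteria in terms of assignments}\label{sec:criteria}

Let $v$ and $w$ be assignments with the same answer. Depending on the semiring, $w\trianglelefteq v$ means the following:
\[
\begin{array}{ll}
[w]=[v]\text{ as bags} & \text{for }\NN[\XX],\ \BB[\XX]\text{ and }\NN,\\ {}
[w]\subseteq[v]\text{ as bags} & \text{for }\Sorp(\XX),\\ {}
[w]=[v]\text{ as sets} & \text{for }\Trio(\XX)\text{ and }\Why(\XX),\\ {}
[w]\subseteq[v]\text{ as sets} & \text{for }\PosBool(\XX)\text{ and all other lattices.}
\end{array}
\]
This relation is transitive, and $w\trianglelefteq v$ forces $w$ to take its values in the image of $v$. Let $c_Q(v)$ be the number of assignments $w$ for $Q$ with $w\trianglelefteq v$. If $\theta$ is $\md$ or $\mdpt$, we call the consistent assignments \emph{relevant}. Otherwise all assignments are relevant.

\begin{Pro}\label{pro:crit}
Let the dual semirings be taken with $\ptr$ or $\mdpt$.
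\begin{enumerate}
\item Consider an idempotent dual semiring, a lattice with $\theta=\all$, or a lattice with more than two elements and $\theta=\md$. Then $P\sqsubseteq Q$ iff $c_Q(v)\geq1$ for every relevant $v$ for $P$.
\item Over a counting dual semiring, $P\sqsubseteq Q$ iff $c_P(v)\leq c_Q(v)$ for every relevant $v$ for $P$.
\item Over a counting dual semiring, and over $\NN$ with $\theta=\md$, we have $P\equiv Q$ iff $c_P(v)=c_Q(v)$ for every relevant $v$ for $P$ or for $Q$.
\end{enumerate}
\end{Pro}

\begin{proof}
\emph{Dual semirings.} Admissible lists have no repetitions. So a test is given by a relevant $v$, with $\Lambda$ listing the distinct literals of $[v]$ and $\mu=\pi_\Lambda[v]$. An assignment $w$ with the same answer yields one term if all its literals are in $\Lambda$, and none otherwise. The monomial of that term is $[w]$ with literals renamed as tokens. By (S3), it lies above $\mu$ (idempotent case) or equals $\mu$ (counting case) exactly when $w\trianglelefteq v$. All three claims now restate Theorem~\ref{thm:test}.

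\emph{Lattices.} If $w\trianglelefteq v$, then $\pi[v]\leq\pi[w]$ for every $\pi$. Assignments that are not relevant have value $0$, so the condition is sufficient. Conversely, let $v$ be relevant, with answer $\vec t$. On the image of $v$, let $\pi$ be $1$ on the literals of $[v]$ and $0$ on the others. If $\theta=\md$, pick $0<\epsilon<1$ and reset $\pi(\alpha)=\epsilon$ for each atom with $\alpha,\neg\alpha\notin[v]$. Then $\pi\in\theta$ and $\pi\val{P}(\vec t\,)=1$, so containment gives $\pi\val{Q}(\vec t\,)=1$. The values of $\pi$ form a chain. Hence $\pi[w]=1$ for some $w$ for $Q$ with answer $\vec t$, which means $w\trianglelefteq v$.

\emph{The semiring $\NN$.} A model-defining interpretation selects one of $\alpha,\neg\alpha$ for each atom and gives the selected literals positive integers. For a fixed selection, $\pi\val{Q}(\vec t\,)$ is a polynomial in these integers. Its monomials are bags of selected literals, and the coefficient of $[v]$, for $v$ with answer $\vec t$, is $c_Q(v)$. Two polynomials agree at all positive integer points iff they have the same coefficients. Finally, a bag lies in some selection iff it is consistent.
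\end{proof}

\begin{Rmk}
An assignment for $P$, up to renaming of elements, is an \emph{identification} in the sense of~\cite{BNPPT}. The four versions of $\trianglelefteq$ describe their exact, injective, set-onto and unrestricted homomorphisms. So Proposition~\ref{pro:crit} also recovers the corresponding characterizations.

Their criteria for arbitrary annotations over the idempotent provenance semirings follow too, although we do not need them. There, every test arises by merging tokens from one that has a separate entry for each occurrence in some $[v]$, so only the latter tests need checking. By (S3), passing one of these requires an assignment $w$ and a literal-preserving map from the occurrences in $[w]$ to those in $[v]$. This map must be bijective for $\BB[X]$, surjective for $\Why(X)$ and injective for $\Sorp(X)$. For $\Which(X)$, every occurrence must be hit by some such map.
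\end{Rmk}

\subsection{Upper bounds}

The classes NP, \PiP, \coNPPP\ and coNEXP are closed under intersection. So each of these upper bounds for containment also holds for equivalence.

\begin{Cor}\label{cor:upper}
Let the provenance semirings be taken with $\all$ and their duals with $\ptr$ or $\mdpt$. For UCQ$^\neq$Ns:
\begin{enumerate}
\item containment is in \PiP\ over those that are idempotent, and over the lattices in Proposition~\ref{pro:crit}(1);
\item containment is in \coNPPP\ over those that are counting;
\item equivalence is in \CeqP\ over those that are counting, and over $\NN$ with $\md$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Quantify universally over tests. By (S3), passing is certified by one term of $Q$, or by at most $d$ terms in $\Which(X)$. For lattices, quantify over the relevant $v$ with values in $\{1,\dots,n\}$ and guess $w\trianglelefteq v$.

(2) The two coefficients compared in a test count terms, so they are \#P functions of the queries and the test. Their difference $f$ is in GapP. Containment says that $f>0$ holds for no test, so (K5) applies.

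(3) By Theorem~\ref{thm:test}, $P\equiv Q$ iff $f$ vanishes on all tests for $P$ and all tests for $Q$. This says that $\sum f^2=0$, where the sum ranges over those tests, and $\sum f^2$ is in GapP by (K5). For $\NN$, use $f=c_P-c_Q$ and Proposition~\ref{pro:crit}(3).
\end{proof}

Over $\Which(X)$ and $\BB$ with the class $\md$, we shrink the domain and the set of values instead.

\begin{Lem}\label{lem:chain}
Over $\Which(X)$ and over $\BB$, with $\theta=\md$, containment of UCQ$^\neq$Ns is in coNEXP. It is in \PiP\ for every fixed arity bound.
\end{Lem}

\begin{proof}
If containment fails, idempotence gives $\pi\in\md$ and an assignment $v$ for $P$, with answer $\vec t$, such that $\pi[v]\not\leq\pi\val{Q}(\vec t\,)$. Restrict $\pi$ to the image of $v$, which can only decrease the right side. Over $\Which(X)$, choose a token $x$ that is in the left side but not the right side, or any token if the right side is $\bot$. Apply the endomorphism that fixes $\bot$ and intersects each set with $\{x\}$. The result is still a model-defining counterexample.

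So it suffices to consider interpretations on at most $n$ elements with values in the chain $\bot<\emptyset<\{x\}$, or $0<1$. There sums are maxima. Containment thus says that, for every such $\pi$ and every $v$ for $P$ with $\pi[v]\neq0$, some $w$ for $Q$ with the same answer has $\pi[v]\leq\pi[w]$. If the queries use $s$ symbols of arity at most $k$, then $\pi$ is a table with at most $2sn^k$ entries. For fixed $k$ this is a \PiP\ condition. In general, one can guess $\pi$ and $v$ and run through all $w$ in exponential time.
\end{proof}

\section{(Unions of) conjunctive queries with disequations}

Only a lower bound remains to be proved for these queries.

\begin{Thm}\label{thm:a}
Part (a) of Table~\ref{tab:main} holds.
\end{Thm}

The upper bounds are Corollary~\ref{cor:upper}. By (K2), the next lemma gives \PiP-hardness of both containment and equivalence, over every idempotent semiring and for each of the five classes of interpretations.

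\begin{Lem}\label{lem:choose}
From a nonempty graph $G$ one can compute in polynomial time closed CQ$^\neq$s $P$ and $Q$, using only unary symbols, such that over every idempotent semiring:
\begin{itemize}
\item[(i)] if $G$ is $3$-choosable, then $P$ and $Q$ have the same value under every interpretation;
\item[(ii)] otherwise, some structure gives $P$ the value $1$ and $Q$ the value $0$.
\end{itemize}
\end{Lem}

\begin{proof}
For each vertex $a$ take a unary symbol $R_a$ and variables $x_a,y_a,z_a$. The body of $P$ is
\[
\bigwedge_a\bigl(R_a(x_a)\wedge R_a(y_a)\wedge R_a(z_a)\wedge x_a\neq y_a\wedge x_a\neq z_a\wedge y_a\neq z_a\bigr).
\]
The query $Q$ has in addition $x_a\neq x_b$ for each edge $\{a,b\}$.

(i) Every assignment for $Q$ is one for $P$. Conversely, an assignment $v$ for $P$ gives each vertex $a$ the list $\{v(x_a),v(y_a),v(z_a)\}$. Choose a proper colouring from these lists, and permute each triple so that the chosen colour goes to $x_a$. This yields an assignment $w$ for $Q$ with $[w]=[v]$. The two sums therefore have the same set of summands, and by idempotence they are equal.

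(ii) Take lists that admit no proper colouring, and interpret $R_a$ as the list of $a$.
\end{proof}

\section{(Unions of) conjunctive queries with negated atoms}

We now consider queries without disequations.

\begin{Thm}\label{thm:b}
Part (b) of Table~\ref{tab:main} holds.
\end{Thm}

The proof occupies this section. The \coNPPP\ entry is Corollary~\ref{cor:upper}(2). We let variables serve as elements, and write $\id_C$ for the identity assignment of a disjunct $C$. When $\theta$ is $\md$ or $\mdpt$, we first delete all inconsistent disjuncts, which changes no value. An empty union has value $0$.

\subsection{Containment of (U)CQNs}

Without disequations, assignments can be composed, so only identity assignments have to be examined.

\begin{Lem}\label{lem:hom}
For UCQNs, in the settings of Proposition~\ref{pro:crit}(1), $P\sqsubseteq Q$ iff $c_Q(\id_C)\geq1$ for every disjunct $C$ of $P$. The same holds in the settings of Proposition~\ref{pro:crit}(2) if $P$ has at most one disjunct. In all these cases containment is in NP.
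\end{Lem}

\begin{proof}
Necessity follows from Proposition~\ref{pro:crit}, because $\id_C$ is relevant and $c_P(\id_C)\geq1$. Conversely, let $h$ be an assignment for $Q$ with $h\trianglelefteq\id_C$. For every assignment $v$ of $C$, the map $v\circ h$ is an assignment for $Q$ with $v\circ h\trianglelefteq v$. This settles the first case.

In the counting case, $[h]$ contains every literal of $C$, so $h$ is onto the variables of $C$. Hence $v'\mapsto v'\circ h$ is injective. It maps the assignments counted by $c_P(v)$ to assignments counted by $c_Q(v)$, so $c_P(v)\leq c_Q(v)$.

One map $h$ for each disjunct of $P$ is a polynomial certificate.
\end{proof}

\begin{Lem}\label{lem:col}
In all the settings of Lemma~\ref{lem:hom}, containment is NP-hard already for closed CQs.
\end{Lem}

\begin{proof}
Let $G$ be a graph with at least one edge. For each edge $e=\{a,b\}$ take a binary symbol $E_e$. Put into $P$ the six atoms $E_e(z_i,z_j)$ with distinct $i,j\in\{1,2,3\}$. Put into $Q$ the atom $E_e(y_a,y_b)$ and five further $E_e$-atoms on fresh variables. Any $h\trianglelefteq\id_P$ gives a proper $3$-colouring of $G$. Conversely, a proper $3$-colouring maps $E_e(y_a,y_b)$ to one of the six $E_e$-atoms of $P$, and the five further atoms can be sent to the other five. Then $[h]=[\id_P]$ as bags, so $h\trianglelefteq\id_P$ in every sense. Now apply (K1).
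\end{proof}

For dually model-defining interpretations the choice of lattice is immaterial.

\begin{Lem}\label{lem:dmd}
Let $P$ and $Q$ be UCQNs, with every disjunct of $P$ consistent. Then $P\sqsubseteq Q$ over a lattice $\LL$ with $\dmd$ iff $P\sqsubseteq Q$ over $\BB$ with $\md$.
\end{Lem}

\begin{proof}
Structures belong to $\dmd$, which gives one direction. For the other, let $\pi\in\dmd$, and let $v$ be an assignment of a disjunct $C$ of $P$ into the domain of $\pi$. Define a structure on the variables of $C$ as follows. For each atom $\alpha$, make true whichever of $\alpha,\neg\alpha$ occurs in $C$. If neither occurs, make true the one whose image under $v$ has value $1$. Every true literal $\ell$ then satisfies $\pi(v(\ell))\geq\pi[v]$.

All literals of $[\id_C]$ are true. By Boolean containment, so are all literals of $[h]$ for some assignment $h$ for $Q$ with the same answer. Hence $\pi[v]\leq\pi[v\circ h]$, and summing over $v$ gives the claim.
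\end{proof}

Lemmas~\ref{lem:chain} and~\ref{lem:dmd} give the upper bounds in the last row of part (b). The matching lower bounds are proved for containment and equivalence together in Lemma~\ref{lem:which}.

\subsection{Equivalence of (U)CQNs}

The NP entries follow from Lemmas~\ref{lem:hom} and~\ref{lem:col}. Indeed, let $P$ and $Q$ be closed CQs with disjoint variables. Over a lattice, including $\PosBool(\XX)$, we have $P\sqsubseteq Q$ iff $P\equiv P\wedge Q$. Over any idempotent semiring, $P\sqsubseteq Q$ iff $P\cup Q\equiv Q$.

We turn to the GI entries. Over $\Why(\XX)$ and $\Trio(\XX)$ we first remove repeated literals from each disjunct. This changes no value, since $0$, $1$ and the tokens satisfy $a^2=a$ there. Two disjuncts are \emph{isomorphic} if a bijection between their variables carries head to head and bag of literals to bag of literals.

\begin{Lem}\label{lem:iso}
Let the dual semirings be taken with $\ptr$ or $\mdpt$, and $\NN$ with $\md$. In each of the following cases, $P\equiv Q$ iff the disjuncts of $P$ and $Q$ can be matched in isomorphic pairs:
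\begin{enumerate}
\item $P$ and $Q$ are CQNs, and $\SR$ is $\Sorp(\XX)$, $\Why(\XX)$ or $\BB[\XX]$;
\item $P$ and $Q$ are UCQNs, and $\SR$ is $\NN[\XX]$, $\Trio(\XX)$ or $\NN$.
\end{enumerate}
In each case equivalence is GI-complete, already for single queries.
\end{Lem}

\begin{proof}
Isomorphic disjuncts have equal values. For the converse we use one observation. Let $h$ be an assignment of a disjunct $C'$ whose answer is the head of $C$. Suppose that $[h]=[\id_C]$ as bags, or as sets if repetitions were removed. Then $h$ is onto the variables of $C$. So if $C'$ has no more variables than $C$, then $h$ is an isomorphism.

(1) By Lemma~\ref{lem:hom}, either both queries were deleted as inconsistent, or there are maps $h\trianglelefteq\id_P$ from $Q$ and $g\trianglelefteq\id_Q$ from $P$. Over $\Sorp(\XX)$ these are inclusions of bags in both directions, so the bags have the same size and the inclusions are equalities. Apply the observation to a map whose source has no more variables than its target.

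(2) Addition is cancellative, so we may remove isomorphic pairs from the two sides until no such pair is left. Suppose that some disjunct remains. Choose one, $C$, with the most variables, say in $P$. Proposition~\ref{pro:crit}(3) gives $c_Q(\id_C)=c_P(\id_C)\geq1$. By the observation, $C$ is isomorphic to a remaining disjunct of $Q$, a contradiction.

To reduce to GI, encode a query as a coloured graph. It has a vertex for each disjunct and, separately for each disjunct, for each variable, the head, each occurrence of a literal, and each argument position of these. Join a disjunct to its head and literals, these to their positions, and each position to its variable. Colours record the kind of vertex, the signed relation symbol and the position number. Two such graphs are isomorphic iff the disjuncts can be matched, so (K4) applies.

For hardness, map a nonempty graph to the closed CQ with an atom $V(y_a)$ for each vertex $a$ and atoms $E(y_a,y_b)$, $E(y_b,y_a)$ for each edge $\{a,b\}$. Two graphs are isomorphic iff their queries are.
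\end{proof}

It remains to prove the lower bounds in the last row of part (b).

\begin{Lem}\label{lem:which}
From CQNs $P$ and $Q$ one can compute in polynomial time consistent closed CQNs $P'$ and $Q'$, adding only unary symbols, such that:
\begin{itemize}
\item[(i)] if $P\sqsubseteq Q$ under set semantics, then $P'\equiv Q'$ over $\Which(X)$ with $\md$;
\item[(ii)] otherwise, $P'$ is true and $Q'$ is false in some structure.
\end{itemize}
\end{Lem}

\begin{proof}
First make $P$ and $Q$ closed, by marking the $i$th head variable of each with a new unary symbol $M_i$ and emptying the heads. This does not affect containment, since a counterexample at $\vec t$ can be expanded by $M_i=\{t_i\}$. If $P$ is inconsistent, containment holds. Otherwise, if $Q$ is inconsistent or some symbol occurs unnegated in $Q$ but not unnegated in $P$, containment fails in the structure whose true atoms are the unnegated atoms of $P$. In these cases output a fixed pair satisfying (i) or (ii).

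In the remaining case, let $U$ be a new unary symbol. Let $F^U$ denote $F$ with $U(y)$ added for each of its variables $y$. For each literal $\ell=\pm R(\vec y\,)$ of $Q$, put
\[
H_\ell=\exists z_1\dots z_r\,\bigl(\pm R(z_1,\dots,z_r)\wedge U(z_1)\wedge\dots\wedge U(z_r)\bigr),
\]
with distinct variables $z_i$. With all conjuncts on disjoint variables, define
\[
P'=P^U\wedge\bigwedge_\ell H_\ell,\qquad Q'=P'\wedge Q^U .
\]

(i) Let $\pi\in\md$. Since $\pi\val{Q'}=\pi\val{P'}\cdot\pi\val{Q^U}$, we may assume that $\pi\val{P'}\neq\bot$. The literals of nonzero value form a structure, and a query has nonzero value iff it is true there. Thus $P$ is true in the substructure on $U$. Hence so is $Q$, and $\pi\val{Q^U}\neq\bot$.

It remains to see that every token of $\pi\val{Q^U}$ is already in $\pi\val{P'}$. Such a token comes from an assignment $w$ for $Q^U$ of nonzero value. It lies in $\pi(w(\ell))$ or in $\pi(U(w(y)))$, for some literal $\ell$ of $Q$ and some variable $y$ of $\ell$. Sending $z_1,\dots,z_r$ to the arguments of $w(\ell)$ gives an assignment for $H_\ell$ whose value is nonzero and contains the token. So the token is in $\pi\val{H_\ell}\subseteq\pi\val{P'}$.

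(ii) Take a structure in which $P$ is true and $Q$ is false. Add an element $b$ that occurs in no true atom, and then let $U$ hold everywhere. By safety $Q$ stays false, so $Q'$ is false. The query $P^U$ is true. If $\ell$ is negated, $H_\ell$ is true at $(b,\dots,b)$. If $\ell$ is unnegated, $H_\ell$ is true because the symbol of $\ell$ occurs unnegated in $P$. So $P'$ is true.
\end{proof}

In case (i), $P'\equiv Q'$ also holds over the subsemiring $\{\bot,\emptyset\}\cong\BB$. By Lemma~\ref{lem:dmd}, it then holds over every lattice with $\dmd$. In case (ii), $P'\not\sqsubseteq Q'$ in all these settings. So (K3) gives the remaining lower bounds for both containment and equivalence, and Theorem~\ref{thm:b} is proved.

\section{(Unions of) conjunctive queries with disequations and negated atoms}

The combined classes need no further argument.

\begin{Thm}\label{thm:c}
Part (c) of Table~\ref{tab:main} holds.
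\end{Thm}

\begin{proof}
The upper bounds are Corollary~\ref{cor:upper} and Lemma~\ref{lem:chain}, both proved for UCQ$^\neq$Ns. The \PiP\ lower bounds follow from Lemma~\ref{lem:choose}, which uses only unary symbols. The coNEXP lower bounds are those of Theorem~\ref{thm:b}.
\end{proof}

Theorems~\ref{thm:a}, \ref{thm:b} and~\ref{thm:c} together prove Theorem~\ref{thm:main}.

\section{Concluding remarks}

The proof of Theorem~\ref{thm:test} uses little about the semirings: elements are sums of monomials, tokens can be replaced by monomials, and a failed inequality is witnessed by one monomial. We close with three questions.
\begin{itemize}
\item[1.] Is containment of UCQ$^\neq$s over the counting semirings complete for \coNPPP? This is left open here, as it is in~\cite{BNPPT}.
\item[2.] Is equivalence of UCQ$^\neq$s over these semirings complete for \CeqP?
\item[3.] For which other quotients of $\NN[X]$ do tests characterize containment, and how does this relate to the algebraic classification in~\cite{KRS}?
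\end{itemize}

\end{document}
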